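# Sharp uniform-in-time propagation of chaos for the Vlasov–Fokker–Planck equation beyond weak interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillin, Le Bris and Monmarché proved uniform-in-time propagation of chaos, at rate $k/\sqrt N$ in Wasserstein distance, for kinetic particles with non-convex confinement and small interaction. We prove the optimal bound $Ck^2/N^2$ in relative entropy, uniformly in time. We also replace smallness by a necessary and sufficient condition: the limit equation must have a globally attracting, linearly stable equilibrium. The confinement may have any polynomial growth, and the interaction need not be a gradient.

## 1. Introduction

Write $z=(x,v)\in\mathbb R^{2d}$ and $K\nu(x)=\int K(x,x')\,\nu(dx',dv')$. Consider the system
$$dX^i_t=V^i_t\,dt,\qquad dV^i_t=\big(-V^i_t-\nabla U(X^i_t)+K\mu^N_t(X^i_t)\big)dt+\sqrt2\,dB^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{Z^j_t},$$
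with i.i.d. initial data of law $\nu_0$. The Vlasov–Fokker–Planck solution $\nu_t$ is the law of the one-particle equation in which $K\mu_t^N$ is replaced by $K\nu_t$. Let $\nu^{k,N}_t$ be the law of $(Z^1_t,\dots,Z^k_t)$, and let
$$H_k(t)=H(\nu_t^{k,N}\,|\,\nu_t^{\otimes k})$$
be its relative entropy.

### Previous results

Guillin, Le Bris and Monmarché [1] take $K(x,y)=-\nabla W(x-y)$ and $U\ge0$ with
$$\tfrac12x\cdot\nabla U\ge\lambda_0\big(U+\tfrac14|x|^2\big)-A. \tag{1}$$
They require $\operatorname{Lip}(\nabla W)$ to be below a threshold smaller than $\lambda_0/8$, and prove exponential convergence of $\nu_t$. If $\nabla U$ is Lipschitz and $\nu_0$ has an exponential moment, they also prove
$$\sup_t\ (\mathcal W_1+\mathcal W_2^2)(\nu_t^{k,N},\nu_t^{\otimes k})\le Ck/\sqrt N. \tag{2}$$

The best related results known to me are the following.

- **Kinetic systems, non-sharp rates.** Schuh [2] obtains the rate $N^{-1/2}$ in $\mathcal W_1$ for small interactions, assuming only second moments. Hypocoercive methods cover models with a uniform log-Sobolev inequality [3] or a convex energy [4]. Gong, Wang and Xie [5] obtain $\mathcal W_2^2\le Cke^{-ct}+Ck/N$ at high temperature, allowing superquadratic $U$.
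- **The sharp entropy rate.** Lacker [6] proved the rate $k^2/N^2$ on bounded time intervals. Lacker and Le Flem [7] made it uniform in time. Their theorem assumes non-degenerate noise, a log-Sobolev inequality along the flow, and high temperature. For extensions see [8] and, under displacement convexity, [9].
- **The rate $1/N$ at fixed order.** Delarue and Tse [10] obtain it for smooth functionals of overdamped systems on the torus, assuming ergodicity of the linearized equation. Bernou and Duerinckx [11, 12] treat kinetic systems with convex confinement, mainly for weak interactions.

### Results

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. We assume throughout:

- **(A1)** $U\ge0$ is $C^1$, and $|\nabla U(x)-\nabla U(y)|\le C(\langle x\rangle+\langle y\rangle)^m|x-y|$ for some $m\ge0$.
- **(A2)** $|K(x,y)-K(x',y')|\le L(|x-x'|+|y-y'|)$.
- **(A3)** For some $\ell\ge0$ and $\varepsilon>0$,
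$$|K(x,y)|\le C+\ell(|x|+|y|),\qquad x\cdot\nabla U\ge\varepsilon U+(2\ell+4\ell^2+\varepsilon)|x|^2-C.$$

Assumption (A3) serves only to bound moments. It holds in the setting of [1] with $\ell=\lambda_0/8$, because (1) implies $U\ge\lambda_0|x|^2/6-C$. Under (1) it also holds for every bounded $K$, and for every Lipschitz $K$ if $U/|x|^2\to\infty$.

All initial and stationary laws are taken to have finite moments of every order. A *moment class* is a set
$$\mathcal M=\{\nu:\ \nu(\langle z\rangle^p)\le R_p\text{ for all }p\in\mathbb N\}.$$

Let $\nu_*$ be stationary, and let $P^*_\tau$ be the semigroup of one particle in the frozen field $K\nu_*$. We call $\nu_*$ *linearly stable* if, for every $\lambda$ with $\operatorname{Re}\lambda\ge0$, the equation
$$F(x)=\int_0^\infty e^{-\lambda\tau}\,\nu_*\big(F\cdot\nabla_vP^*_\tau[K(x,\cdot)]\big)\,d\tau \tag{3}$$
has no nonzero bounded Lipschitz solution $F:\mathbb R^d\to\mathbb C^d$. This says that the linearized equation has no mode $e^{\lambda t}$ that fails to decay.

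**Theorem 1.** *Under (A1)–(A3), the following are equivalent.*

*(i) For every moment class $\mathcal M$ there is $C$ such that*
$$H(\nu_t^{k,N}\,|\,\nu_t^{\otimes k})\le C\,\frac{k^2}{N^2}\qquad\text{for all }\nu_0\in\mathcal M,\ t\ge0,\ 1\le k\le N.$$

*(ii) There is a stationary $\nu_*$ such that, on every moment class, $\mathcal W_1(\nu_t,\nu_*)\le Ce^{-ct}$ for some $C,c>0$.*

*(iii) There is a linearly stable stationary $\nu_*$ to which every solution converges weakly.*

*When these hold, the convergence in (ii) is exponential in every polynomially weighted total variation norm. Moreover, uniformly in time,*
$$\|\nu_t^{k,N}-\nu_t^{\otimes k}\|_{TV}\le C\frac kN,\qquad(\mathcal W_1+\mathcal W_2^2)(\nu_t^{k,N},\nu_t^{\otimes k})\le C\frac{k^{3/2}}N, \tag{4}$$
*where $\mathcal W_p^p$ uses the cost $\sum_i|z_i-z_i'|^p$.*

**Theorem 2.** *Properties (i)–(iii) hold in each of the following cases.*

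*(a) $U$ satisfies (A1) and (1), $K(0,0)=0$, and (A2) holds with $L$ below a threshold depending only on $U$.*

*(b) (A1)–(A3) hold and $K(x,y)=-\nabla W(x-y)$ with $W$ even. The equation $\varrho\propto e^{-U-W*\varrho}$ has only one solution $\varrho_*$, and*
$$\mathcal Q(g):=\int g^2d\varrho_*+\iint W(x-y)g(x)g(y)\,\varrho_*(dx)\varrho_*(dy)>0$$
*for every nonzero centered $g\in L^2(\varrho_*)$.*

Case (b) contains the repulsive mollified Coulomb interaction at any strength. It also contains the quartic double well with harmonic attraction at all parameters strictly below its phase transition (Section 8).

**What is new.** Property (ii) is the conclusion of [1, Theorem 1.1]. So in the setting of that paper, (4) improves both bounds in (2) by the factor $\sqrt{k/N}$, without exponential moments or a Lipschitz $\nabla U$. To my knowledge, (i) was not known for kinetic systems with non-convex confinement even at weak interaction, and no necessary and sufficient condition for it was known. Unlike those of [1], our constants are not explicit.

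The rate in (i) is optimal. Take $U=|x|^2/2$ and $W=\theta|x|^2/2$ with $\theta>0$ small. At equilibrium, each position coordinate has covariance $(1+\theta)^{-1}(I+\frac\theta N\mathbf 1\mathbf 1^\top)$ across the particles. Hence
$$\liminf_{t\to\infty} H_k(t)\ge\tfrac d2\big(\theta k/N-\log(1+\theta k/N)\big).$$

**Method.** We use no log-Sobolev inequality. The two main ingredients are an entropy bound with fading memory (Proposition 8) and an inequality for exchangeable variables (Lemma 9). For $\mathsf M=\sup_{t,k}N^2H_k(t)/k^2$ they give $\mathsf M\le C(1+\sqrt{\mathsf M})$, which bounds $\mathsf M$ however large $C$ is.

The use of conditional drifts comes from [6], and the Volterra formulation of stability from [13, 14]. The path shifts follow [15]. The time-dependent exponent in Section 5 is borrowed from Gross's proof of hypercontractivity.

## 2. Preliminaries

Put
$$\mathcal V=1+U+\tfrac12|v|^2+\tfrac12x\cdot v+\tfrac14|x|^2.$$
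We use the following conventions.

- The letter $w$ denotes a weight $C\mathcal V^p$ with $p\ge1$, and $a(\tau)=C\tau^{-1/2}e^{-c\tau}$. Both may change from line to line.
- Constants may depend on the moment class, but not on $N$, $k$ or time.
- For a signed measure, $\|\sigma\|_w=|\sigma|(w)$.
- $A\prec\alpha$ means $\|A\|_{L^q}\le C_q\alpha$ for every $q<\infty$. Such bounds are uniform over test functions bounded by a fixed weight.

The bound $\int(\sqrt{dP}-\sqrt{dQ})^2\le H:=H(P|Q)$ and Cauchy–Schwarz give
$$|(P-Q)f|\le2\sqrt H\|f\|_{L^2(Q)}+H\|f\|_\infty,\qquad|P-Q|(|f|)\le\sqrt H\big(\|f\|_{L^2(P)}+\|f\|_{L^2(Q)}\big). \tag{5}$$

### Moments

Let $\mathcal L_F$ be the one-particle generator with force $F-\nabla U$. Then
$$\mathcal L_F\mathcal V=d-\tfrac12|v|^2-\tfrac12x\cdot\nabla U+F\cdot(v+x/2).$$
Suppose $|F|\le C+\ell(|x|+r)$. Young's inequality gives
$$\ell(|x|+r)\big(|v|+\tfrac{|x|}2\big)\le\tfrac{1-\delta}2|v|^2+\big(\ell+\tfrac{2\ell^2}{1-\delta}\big)|x|^2+\big(\tfrac\ell4+\tfrac{\ell^2}{1-\delta}\big)(r^2-|x|^2).$$
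Take $\delta$ small and use (A3) and $|\nabla_v\mathcal V|^2\le C\mathcal V$. We obtain
$$\mathcal L_F\mathcal V\le C-c\mathcal V+C'(r^2-|x|^2),\qquad\mathcal L_F\mathcal V^p\le C_p(1+r^{2p})-c\mathcal V^p. \tag{6}$$
For $F=K\mu$ we take $r=\mu(|x|)$, and then $\mu(r^2-|x|^2)\le0$. Thus solutions starting in a moment class $\mathcal M$ stay in a larger class. After a time depending on $\mathcal M$ and $p$, the moment $\nu_t(\mathcal V^p)$ is bounded independently of $\mathcal M$.

**Lemma 3.** *For each $p$ there is $C_p$ with $(\mu^N_t(\mathcal V^p)-C_p)_+\prec N^{-1/2}$. In particular $Z^i_t\prec1$. There is a moment class $\mathcal M'$ with $\mathbb P(\mu_t^N\notin\mathcal M')\le C_qN^{-q}$ for all $q$.*

*Proof.* Let $Y_p=\mu^N_t(\mathcal V^p)$. By (6),
$$dY_1\le(C-cY_1)dt+dM_1,\qquad dY_p\le(C_pY_1^p-cY_p)dt+dM_p,$$
with $d\langle M_p\rangle\le C_pN^{-1}Y_{2p}\,dt$.

Itô's formula for $Y_1^q$ gives $Y_1\prec1$. Hence every $\mathbb EY_p$ is bounded, and $Y_p\prec1$ because $Y_p^q\le Y_{pq}$. By Burkholder's inequality, $Y_p(0)-\mathbb EY_p(0)$ and $\int_0^te^{-c(t-s)}dM_p$ are $\prec N^{-1/2}$. Integrating the differential inequalities, first for $p=1$, proves the first claim.

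Let $C_{p,q}\ge1$ be the constants in that claim. Define $\mathcal M'$ using the thresholds $C_p+2^p\max_{q\le p}C_{p,q}$ for $Y_p$. Markov's inequality and a union bound over $p$ prove the last claim. ∎

### The linear flow

Call a continuous field $F_t(x)$ *admissible* if $|F_t(x)|\le R+\ell|x|$ and $\operatorname{Lip}F_t\le R$ for some $R$. Put $b_t=F_t-\nabla U$, and let $P_{s,t}$ be the transition kernels for this force.

Let $g$ be an $\mathbb R^d$-valued polynomial on $[s,s+\tau]\subset[s,t]$ with $g=g'=0$ at $s+\tau$. Shift the path by $(g,g')$. Since neither equation explodes, Girsanov's theorem gives
$$P_{s,t}\phi\big(z+(g(s),g'(s))\big)=\mathbb E_{s,z}[\phi(Z_t)\mathcal E],\qquad\mathcal E=\exp\Big(-\int_s^{s+\tau}u\cdot dB-\tfrac12\int_s^{s+\tau}|u|^2\Big), \tag{7}$$
where $\sqrt2\,u_r=g''+g'-b_r(X_r+g)+b_r(X_r)$. A cubic $g$ yields
$$H\big(P_{s,t}(z,\cdot)\,|\,P_{s,t}(z',\cdot)\big)\le C_\tau|z-z'|^2w(z)w(z'). \tag{8}$$

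Two laws at relative entropy $H$ have common mass at least $e^{-H}/2$. So the kernels $P_{s,s+1}(z,\cdot)$ overlap uniformly for $z$ in any bounded set. By Harris's theorem [16], this overlap and the drift condition (6) make each kernel a strict contraction on measures of mass zero, in a norm $\|\cdot\|_{1+\beta\mathcal V^p}$. The norm and the rate depend only on the drift and overlap constants. Therefore
$$\|\sigma P_{s,t}\|_w\le Ce^{-c(t-s)}\|\sigma\|_w\qquad\text{if }\sigma(1)=0. \tag{9}$$

We also need killed kernels
$$P^\kappa_{s,t}\phi(z)=\mathbb E_{s,z}\big[\phi(Z_t)e^{-\int_s^t\kappa(X_r)dr}\big],\qquad\kappa=\kappa_0\langle x\rangle^n,\quad\kappa_0\ge0.$$
With $\tau=1\wedge(t-s)$ and $h(r)=(r-s)(1-(r-s)/\tau)^2$, set
$$\Gamma=-\frac1{\sqrt2}\int_s^{s+\tau}\big((h''+h')I-h\nabla b_r(X_r)\big)^\top dB_r,\qquad\Gamma^\kappa=\Gamma-\int_s^{s+\tau}h\nabla\kappa(X_r)\,dr.$$
These are well defined because, by Girsanov's theorem, $X_r$ has a density for $r>s$.

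**Lemma 4.** *Let $\phi$ be Borel with polynomial growth on $(\mathbb R^{2d})^k$, and let $\Psi_s=(P^\kappa_{s,t})^{\otimes k}\phi$. For $s<t$, the weak gradient $\nabla_{v_i}\Psi_s$ is obtained by inserting the weight $\Gamma^\kappa$ of the $i$-th path in the expectation defining $\Psi_s$.*

*Suppose particle $i$ feels the force $b_s(X^i_s)+\xi^i_s$, with $\xi^i$ continuous and adapted. Then on $[0,t]$*
$$d\Psi_s(Z_s)=\sum_i\kappa(X^i_s)\Psi_s\,ds+\sum_i\nabla_{v_i}\Psi_s\cdot(\sqrt2\,dB^i_s+\xi^i_s\,ds). \tag{10}$$

*Proof.* For smooth data with bounded derivatives, (10) is Itô's formula. The gradient formula follows by differentiating the shift identity with $g=\epsilon he$, $e\in\mathbb R^d$, at $\epsilon=0$.

In general, mollify $F$ and $U$. Then compose $U$ and $\kappa$ with $y\mapsto j\chi(y/j)$, where $\chi$ is smooth, nondecreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. The resulting forces $b^j$ converge locally uniformly, and $\nabla b^j\to\nabla b$ almost everywhere under a common polynomial bound. The energies $1+U^j+|z|^2/2$ give uniform moment bounds on $[0,t]$.

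By Girsanov's theorem the path laws converge in total variation. The weights, viewed as functionals of the path, converge in probability and have bounded moments. So $\Psi^j$ and $\nabla_{v_i}\Psi^j$ converge pointwise and locally boundedly for $s<t$. Apply the smooth case with $\xi^i+(b-b^j)(X^i)$ and pass to the limit by dominated convergence. A monotone class argument and truncation give general $\phi$.

Finally, $\Psi_s(Z_s)\to\phi(Z_t)$ as $s\uparrow t$. For $\xi=0$ this is martingale convergence, and the general case follows by absolute continuity of the path law. ∎

We have $\mathbb E\Gamma=0$ and $\|\Gamma\|_{L^q}\le C_q\tau^{-1/2}w(z)$. For $t\ge s+1$,
$$\nabla_vP_{s,t}\phi=\mathbb E\big[\Gamma\,\big(P_{s+1,t}\phi(Z_{s+1})-P_{s+1,t}\phi(0)\big)\big].$$
Together with (9), this shows that for every weight $w_0$,
$$|\phi|\le w_0\quad\Longrightarrow\quad|\nabla_vP_{s,t}\phi|\le a(t-s)\,w. \tag{11}$$

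We record three consequences of Lemma 4.

**Duhamel's formula.** If $\nu'_t$ is a flow of laws for the field $F+\delta$, then
$$\nu'_t(\phi)=\nu'_0(P_{0,t}\phi)+\int_0^t\nu'_s(\delta_s\cdot\nabla_vP_{s,t}\phi)\,ds. \tag{12}$$

**Comparison of solutions.** Two nonlinear solutions satisfy
$$\|\nu'_t-\nu_t\|_w\le\|(\nu'_0-\nu_0)P_{0,t}\|_w+L\int_0^ta(t-s)\,\mathcal W_1(\nu'_s,\nu_s)\,ds, \tag{13}$$
where $P$ uses the field $K\nu_t$. This gives uniqueness among solutions with locally bounded moments. The same estimate makes the Picard iterates converge, since their moments are locally bounded by (6).

By (8), (13) and Gronwall's lemma, for $t>0$ the map $\nu_0\mapsto\nu_t$ is continuous on each moment class, from the weak topology to $\|\cdot\|_w$. By (9) and (13), convergence to $\nu_*$ in $\mathcal W_1$ implies convergence in $\|\cdot\|_w$, and exponential convergence remains exponential.

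**The resolvent.** Let $\nu_*(\phi)=0$, $\operatorname{Re}\lambda\ge0$ and $\chi=\int_0^\infty e^{-\lambda\tau}P^*_\tau\phi\,d\tau$. Then $\chi$ and $\nabla_v\chi$ have polynomial growth. Integrating (10) against $e^{-\lambda t}dt$ and using the stochastic Fubini theorem gives
$$d\chi(Z_s)=(\lambda\chi-\phi)\,ds+\nabla_v\chi\cdot(\sqrt2\,dB_s+\xi_s\,ds). \tag{14}$$

## 3. Equivalence of (ii) and (iii)

Let $\mathcal B$ be the separable reflexive space of fields with norm
$$\|F\|=|F(0)|+\Big(\int|\nabla F|^{2d}\langle x\rangle^{-d-1}dx\Big)^{1/(2d)}.$$
Morrey's inequality gives $|F(x)|\le C\langle x\rangle^2\|F\|$. For a random field and $q\ge2d$, Minkowski's inequality gives
$$\|F\|_{L^q(\Omega;\mathcal B)}\le\|F(0)\|_{L^q}+C\operatorname*{ess\,sup}_x\|\nabla F(x)\|_{L^q}. \tag{15}$$

Put $\mathbf K(z')=K(\cdot,x')\in\mathcal B$. Along a solution $\nu_t$, define
$$\mathcal A_{s,t}F=\nu_s(F\cdot\nabla_vP_{s,t}\mathbf K)=\mathbb E\big[(F(X_s)\cdot\Gamma)\,\mathbf K(Z_t)\big].$$
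This operator is a Bochner average of rank-one operators, so it is compact. By (11), $\|\mathcal A_{s,t}\|\le a(t-s)$. At equilibrium we write it as $\mathcal A(t-s)$, with Laplace transform $\hat{\mathcal A}$.

Equation (3) reads $F=\hat{\mathcal A}(\lambda)F$. Any solution in $\mathcal B$ equals $K\sigma$, where
$$\sigma(\phi)=\int_0^\infty e^{-\lambda\tau}\nu_*(F\cdot\nabla_vP^*_\tau\phi)\,d\tau. \tag{16}$$
This measure has mass zero and all moments, so $F$ is bounded and Lipschitz. By the Fredholm alternative, linear stability means that
$$\Sigma=\{\lambda:\ \operatorname{Re}\lambda\ge0,\ I-\hat{\mathcal A}(\lambda)\text{ is not invertible}\}$$
is empty. The set $\Sigma$ is compact by the Riemann–Lebesgue lemma.

Let $\mathcal R$ be the resolvent kernel, so that $y=g+\mathcal A*y$ is equivalent to $y=g+\mathcal R*g$. The operator-valued Paley–Wiener theorem [17, Chapter 0] says that an $L^1$ kernel has an $L^1$ resolvent if $I$ minus its Laplace transform is invertible on $\operatorname{Re}\lambda\ge0$. Applied to $e^{-\omega\tau}\mathcal A(\tau)$, it gives $e^{-\omega\tau}\mathcal R\in L^1$ in two cases:

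- for some $\omega<0$, if $\Sigma=\emptyset$;
- for every $\omega>\max\operatorname{Re}\Sigma$, otherwise.

Put $\delta_t=K(\nu_t-\nu_*)$ and $D_t=\|\nu_t-\nu_*\|_w$, with $w$ large enough. Then $\|\delta_t\|\le CD_t$. Formula (12) for $P^*$ gives
$$\begin{aligned}D_t&\le Ce^{-ct}D_0+\int_0^ta(t-s)\|\delta_s\|\,ds,\\ \|\delta_t-(\mathcal A*\delta)_t\|&\le Ce^{-ct}D_0+\int_0^ta(t-s)D_s\|\delta_s\|\,ds.\end{aligned} \tag{17}$$

**(iii) implies (ii).** Take $\rho>0$ small and let $Y(t)=\sup_{s\le t}e^{\rho s}D_s$. The resolvent bound and (17) give $Y(t)\le C_1(D_0+Y(t)^2)$. Gronwall's lemma gives $Y(t+1)\le C_2Y(t)$. By induction over integer times, $Y\le2C_1D_0$ whenever $D_0<\epsilon_0$. The constants can be taken uniform over a class containing all trajectories from $\mathcal M$.

Every trajectory enters $\{D<\epsilon_0\}$ at some positive time. By continuity of the flow and weak compactness of $\mathcal M$, these times can be chosen bounded on $\mathcal M$. This proves (ii).

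**(ii) implies (iii).** We use the classical passage from linear to nonlinear instability. Suppose $\lambda\in\Sigma$ has maximal real part $\omega$. Choose a solution $F$ of (3) with $\|F\|=1$ and $\operatorname{Re}F\neq0$. Then $F_t=\operatorname{Re}(e^{\lambda t}F)$ satisfies $F_t=\int_{-\infty}^t\mathcal A(t-s)F_s\,ds$.

For $0<\epsilon\le1$, the field $K\nu_*+\epsilon F_t$ is admissible on $t\le0$. By (9), its flows started from $\nu_*$ at time $-n$ converge to a flow $(\nu_t)_{t\le0}$. This flow lies in a moment class independent of $\epsilon$. Continue it for $t\ge0$ by the nonlinear equation, and set $\delta_t=\epsilon F_t$ for $t<0$.

Both inequalities (17) now hold with integrals from $-\infty$ and no initial term: the first for all $t$, the second for $t\ge0$. Fix $\rho>0$ and put
$$Y(t)=\epsilon+\sup_{0\le s\le t}e^{-(\omega+\rho)s}\|\delta_s\|.$$
The difference $\delta_t-\epsilon F_t$ vanishes for $t<0$, so the resolvent bound gives
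$$\|\delta_t-\epsilon F_t\|\le Ce^{2(\omega+\rho)t}Y(t)^2.$$
Hence $Y(t)\le2\epsilon+Ce^{(\omega+\rho)t}Y(t)^2$. Also $Y(0)\le C\epsilon$ and $Y(t+1)\le CY(t)$. The same induction gives $Y(t)\le C\epsilon$ as long as $\epsilon e^{(\omega+\rho)t}$ is small.

Choose $t$ arbitrarily large with $e^{\lambda t}>0$, and take $\epsilon=c_1e^{-(\omega+2\rho)t}$ with $c_1$ small. Then
$$\|\delta_t\|\ge(c_1\|F_0\|-Cc_1^2)\,e^{-2\rho t}.$$
But (ii) gives $\|\delta_t\|\le Ce^{-ct}$ uniformly in $\epsilon$. For $2\rho<c$ this is a contradiction. ∎

## 4. Fluctuations of the force

From now on $P_{s,t}$ uses the field $K\nu_t$. Put $\eta_t=\mu^N_t-\nu_t$ and $\xi_t=K\eta_t$. Particle $i$ feels the extra force $\xi_t(X^i_t)$, and $\|\xi_t\|\prec1$. For $|\phi|\le w$, define
$$\begin{aligned}m^j_t(\phi)&=\phi(Z^j_t)-\nu_t(\phi)-\int_0^t(\xi_s\cdot\nabla_vP_{s,t}\phi)(Z^j_s)\,ds\\&=P_{0,t}\phi(Z^j_0)-\nu_t(\phi)+\sqrt2\int_0^t\nabla_vP_{s,t}\phi(Z^j_s)\cdot dB^j_s.\end{aligned}$$
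The two expressions agree by (10).

The first expression shows that $m^j_t(\phi)\prec1$. So the stochastic integrals, which are orthogonal martingales, have brackets $\prec1$. Burkholder's inequality gives
$$M_t(\phi):=N^{-1}\sum_jm^j_t(\phi)\prec N^{-1/2}.$$
By (15), also $\|M_t(\mathbf K)\|\prec N^{-1/2}$. By definition,
$$\eta_t(\phi)=M_t(\phi)+\int_0^t\mu^N_s(\xi_s\cdot\nabla_vP_{s,t}\phi)\,ds. \tag{18}$$
Taking $\phi=\mathbf K$ gives
$$\xi_t=M_t(\mathbf K)+R_t+\int_0^t\mathcal A_{s,t}\xi_s\,ds,\qquad R_t=\int_0^t\eta_s(\xi_s\cdot\nabla_vP_{s,t}\mathbf K)\,ds. \tag{19}$$

**Lemma 5.** *There is $\Lambda>0$, depending on the moment class, such that $\|\xi_t\|\prec e^{\Lambda t}N^{-1/2}$. This also holds if the system starts from a fixed configuration whose empirical measure is $\nu_0$.*

*Proof.* By (18),
$$\|\xi_t\|\le\|M_t(\mathbf K)\|+\int_0^ta(t-s)\mu^N_s(w)\|\xi_s\|\,ds.$$
By Lemma 3, we may replace $\mu^N_s(w)$ by a constant at a cost $\prec N^{-1/2}$. Gronwall's lemma in $L^q$ then gives the claim, with a rate independent of $q$.

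For a fixed configuration, relabel the particles uniformly at random. The system is then exchangeable and the initial fluctuations vanish, so the same proofs apply. ∎

**Lemma 6.** *Let $N^{-1/2}\le\alpha\le1$ and $T\le\infty$. If $\|\xi_t\|\prec\alpha$ for $t<T$, then $\eta_t(\xi_t\cdot G)\prec\alpha^2$ for $t<T$ and every Borel field $|G|\le w$. Consequently $\|R_t\|\prec\alpha^2$.*

*Proof.* By (18), $\eta_s(\phi)\prec\alpha$ for $|\phi|\le w$. Symmetrize the kernel $G(z)\cdot K(x,x')$ and center it in each variable under $\nu_t$. Call the result $J$. Then $\eta_t(\xi_t\cdot G)=(\mu^N_t)^{\otimes2}(J)$. Put $J_s=P_{s,t}^{\otimes2}J$ and
$$S^i_s=\frac1N\sum_{j\ne i}J_s(Z^i_s,Z^j_s),\qquad\mathsf D^i_s=\frac1N\sum_{j\ne i}\nabla_vJ_s(Z^i_s,Z^j_s),$$
where the gradient acts on the first variable.

Since $K$ is Lipschitz in each variable, (15) shows that the two fields
$$y\mapsto\eta_s\big(P_{s,t}K(y,\cdot)\big),\qquad y\mapsto\eta_s\big(P_{s,t}[G\cdot K(\cdot,y)]\big)$$
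have norm $\prec\alpha$. Therefore $\Theta_s(z)=\eta_s(P_{s,t}J(z,\cdot))$ satisfies $\sup|\Theta_s|/w\prec\alpha$. Up to the diagonal term $j=i$, we have $S^i_s=P_{s,t}\Theta_s(Z^i_s)$ and $\mathsf D^i_s=\nabla_vP_{s,t}\Theta_s(Z^i_s)$. Hence
$$S^i_s\prec\alpha,\qquad\mathsf D^i_s\prec a(t-s)\,\alpha.$$

By (10), $S^i$ is a semimartingale whose integrated drift is $\prec\alpha$. Its martingale part is therefore $\prec\alpha$. The coefficient of $dB^i$ is $\sqrt2\,\mathsf D^i$, so Burkholder's inequality gives $\int_0^t|\mathsf D^i_s|^2ds\prec\alpha^2$. By symmetry of $J$,
$$\frac1N\sum_iS^i_t=\frac1N\sum_iS^i_0+\frac2N\sum_i\int_0^t\mathsf D^i_s\cdot\big(\sqrt2\,dB^i_s+\xi_s(X^i_s)\,ds\big).$$

The initial term is a doubly centered sum over pairs of independent variables. Two applications of Burkholder's inequality show that it is $\prec N^{-1}$. The martingale is $\prec\alpha N^{-1/2}$ and the drift is $\prec\alpha^2$. The diagonal of $(\mu^N_t)^{\otimes2}(J)$ is $\prec N^{-1}$. This proves the first claim, and the second follows from (11) and (15). ∎

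**Proposition 7.** *Under (ii), uniformly in time,*
$$\|\xi_t\|\prec N^{-1/2},\qquad\big\|\mathbb E[\xi_t\mid Z^1_t]\big\|\prec N^{-1}.$$

*Proof.* **Step 1: a rough rate.** Take $\Lambda$ valid for both $\mathcal M$ and $\mathcal M'$, and define $T$ by $e^{\Lambda T}=N^{1/4}$. For $t\le T$, Lemma 5 gives $\|\xi_t\|\prec N^{-1/4}$.

For $t>T$, let $\hat\nu$ be the nonlinear solution run for time $T$ from $\mu^N_{t-T}$. On the event $\{\mu^N_{t-T}\in\mathcal M'\}$, Lemma 5 and the Markov property give $\|K(\mu^N_t-\hat\nu)\|\prec N^{-1/4}$. On the same event, (ii) gives $\|K(\hat\nu-\nu_t)\|\le Ce^{-cT}$. The complement has probability $O(N^{-q})$ for every $q$. Hence $\|\xi_t\|\prec N^{-\delta_0}$ for some $\delta_0>0$.

**Step 2: stability of the Volterra equation.** We claim that bounded $L^q(\Omega;\mathcal B)$-valued solutions of
$$y_t=g_t+\int_0^t\mathcal A_{s,t}y_s\,ds$$
satisfy $\sup\|y\|\le C\sup\|g\|$, with $C$ independent of the time interval.

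Fix $\tau$ and let $s\to\infty$. Uniformly on the moment class, $\nu_s\to\nu_*$ in $\|\cdot\|_w$, and so $K(\nu_s-\nu_*)\to0$ in $W^{1,\infty}$. The path law on $[s,s+\tau]$ therefore converges in total variation to the stationary one. The weights $\Gamma$ converge in probability and have bounded moments. Thus $\|\mathcal A_{s,s+\tau}-\mathcal A(\tau)\|\to0$.

By Section 3, $\mathcal R\in L^1$. By dominated convergence there is $t_0$ with
$$(1+\|\mathcal R\|_{L^1})\int_0^\infty\sup_{s\ge t_0}\|\mathcal A_{s,s+\tau}-\mathcal A(\tau)\|\,d\tau\le\tfrac12.$$
On $[0,t_0]$ use Gronwall's lemma. After $t_0$, the function $y$ solves a convolution equation with kernel $\mathcal A$ and source
$$g_t+\int_0^{t_0}\mathcal A_{s,t}y_s\,ds+\int_{t_0}^t\big(\mathcal A_{s,t}-\mathcal A(t-s)\big)y_s\,ds.$$
Apply $\mathcal R$ and absorb the last term. This proves the claim.

**Step 3: bootstrap.** By (19), Lemma 6 and Step 2, $\|\xi\|\prec\alpha$ implies $\|\xi\|\prec N^{-1/2}+\alpha^2$. Finitely many iterations from Step 1 give $\|\xi_t\|\prec N^{-1/2}$ and $\|R_t\|\prec N^{-1}$.

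**Step 4: conditioning.** Apply $\mathbb E[\,\cdot\mid Z^1_t]$ to (19) at all times $s\le t$. By Step 2 and (15), it suffices to show that $\mathbb E[M_s(\phi)\mid Z^1_t]\prec N^{-1}$ for scalar $|\phi|\le w$.

The term $j=1$ of $M_s(\phi)$ has this size. Let $\tilde M=N^{-1}\sum_{j\ge2}m^j_s(\phi)$ and $g(Z^1_t)=\mathbb E[\tilde M\mid Z^1_t]$.

Fix $\delta\in(0,1)$ and a Borel set $A$. Apply Hölder's inequality to $\mathbb E[\Gamma1_A(Z_t)]$ and take a geometric mean with (11). This gives
$$|\nabla_vP_{r,t}1_A|\le a(t-r)\,w\,(P_{r,t}1_A)^{1-\delta}.$$
Put $p_r=\mathbb EP_{r,t}1_A(Z^1_r)$ and $\bar p=\sup_{r\le t}p_r$. By (10) and Hölder's inequality, $\bar p\le p_t+CN^{-1/2}\bar p^{1-\delta}$. Hence $\bar p\le2p_t+CN^{-1/(2\delta)}$.

The variable $\tilde M$ is centered and orthogonal to $m^1_t(1_A)$. Therefore
$$\big|\mathbb E[\tilde M1_A(Z^1_t)]\big|=\Big|\mathbb E\Big[\tilde M\int_0^t(\xi_r\cdot\nabla_vP_{r,t}1_A)(Z^1_r)\,dr\Big]\Big|\le CN^{-1}\bar p^{1-\delta}.$$
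Take $A=\{\pm g>u/N\}$. Then $up_t\le C(p_t+N^{-1/(2\delta)})^{1-\delta}$, so either $p_t\le N^{-1/(2\delta)}$ or $p_t\le Cu^{-1/\delta}$. Thus
$$\mathbb P(N|g|>u)\le Cu^{-1/(2\delta)}\qquad\text{for }1\le u\le N.$$
For $u>N$ the same bound follows from $g\prec N^{-1/2}$. Since $\delta$ is arbitrary, $g\prec N^{-1}$. ∎

## 5. An entropy bound with fading memory

Fix $k$ and put $\beta^i_s=\mathbb E[\xi_s(X^i_s)\mid Z^1_s,\dots,Z^k_s]$ for $i\le k$.

**Proposition 8.** *If $\|\xi_t\|\prec N^{-1/2}$ uniformly in time, then*
$$H_k(t)\le k\int_0^te^{-c(t-s)}\,\mathbb E\big[w(Z^1_s)|\beta^1_s|^2\big]\,ds+CN^{-2}. \tag{20}$$

*Proof.* Set
$$T=N^{1/20},\qquad\kappa(x)=\big(N^{-1/60}\langle x\rangle^{2m+2}\big)^{1200}\le N^{-20}w.$$
Killing at rate $\kappa$ is negligible in expectation, but it supplies exponential moments for $\Gamma$. We assume that $N$ exceeds a fixed $N_0$. For smaller $N$, use $N_0$ in place of $N$ in all parameters and thresholds.

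**Step 1: one particle.** Let $1\le t-s\le T$, and write $\tilde{\mathbb E}=\mathbb E_{s,z}[\,\cdot\;e^{-\int_s^t\kappa}]$. Let $\gamma=\gamma_{s,z}(Z_t)$ be the conditional expectation of $\Gamma^\kappa$ given $Z_t$ under this subprobability. We claim that
$$\log\tilde{\mathbb E}\,e^{\theta\cdot\gamma}\le\big(|\theta|^2e^{-c(t-s)}+N^{-4}\big)w(z)\qquad\text{for }|\theta|\le N^{-1/4}. \tag{21}$$

For $|\phi|\le1$, the quantities $\tilde{\mathbb E}[\phi(Z_t)\Gamma^\kappa]$ and $\mathbb E[\phi(Z_t)\Gamma]$ differ by at most $N^{-19}w$. With (11) and Jensen's inequality, this gives
$$|\tilde{\mathbb E}\gamma|\le N^{-19}w,\qquad\tilde{\mathbb E}|\gamma|\le(e^{-c(t-s)}+N^{-19})w,\qquad\tilde{\mathbb E}|\gamma|^7\le w.$$

Next, $\exp(\pm2\theta\cdot\Gamma^\kappa-\int\kappa)$ is at most a stochastic exponential multiplied by
$$\exp\int_s^{s+1}\big(CN^{-1/2}\langle X_r\rangle^{2m}+CN^{-1/4}\kappa(X_r)-\kappa(X_r)\big)dr\le C.$$
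By Jensen's inequality, $\tilde{\mathbb E}e^{2|\theta\cdot\gamma|}\le C$. Now use $e^y\le1+y+y^2e^{|y|}$ together with
$$\tilde{\mathbb E}\big[|\gamma|^2e^{|\theta\cdot\gamma|}\big]\le C(\tilde{\mathbb E}|\gamma|)^{1/4}(\tilde{\mathbb E}|\gamma|^7)^{1/4}.$$
This proves (21).

**Step 2: the recent past.** Let $\Phi$ be a bounded Borel function of $k$ particles, and let $s_0=(t-T)_+$. Define
$$\epsilon_s=\tfrac12(1+t-s)^{-2},\qquad\frac1{q_s}=1-\int_s^t\epsilon_r\,dr,\qquad\Psi_s=(P^\kappa_{s,t})^{\otimes k}e^{q_s\Phi},\qquad\varphi_s=\frac{\log\Psi_s}{q_s}.$$
Then $1\le q_s\le2$ and $\varphi_t=\Phi$.

Given $z=(z_1,\dots,z_k)$, let $\Pi=\bigotimes_iP^\kappa_{s,t}(z_i,\cdot)$, and let $Q$ be the probability measure $e^{q_s\Phi}\Pi/\Psi_s(z)$. Put
$$\mathfrak h=Q(q_s\Phi)-\log\Psi_s\ge0,\qquad e^i=\nabla_{v_i}\log\Psi_s=\int\gamma_{s,z_i}(y_i)\,Q(dy).$$
Jensen's inequality gives $Q(G)\le\mathfrak h+\log\Pi(e^G)$ for every integrable $G$.

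Formula (10) extends to the time-dependent function $e^{q_s\Phi}$ by expanding it in powers of $q_s$. Since $q_s'/q_s^2=-\epsilon_s$, Itô's formula gives
$$d\varphi_s(Z_s)=-\epsilon_s\mathfrak h\,ds+\frac1{q_s}\sum_{i\le k}\big(\xi_s(X^i_s)\cdot e^i-|e^i|^2+\kappa(X^i_s)\big)ds+\frac{\sqrt2}{q_s}\sum_{i\le k}e^i\cdot dB^i_s.$$
By Jensen's inequality, $|\varphi_s|\le\|\Phi\|_\infty+\sum_iw(z_i)$. Localization and the negative drift terms then show that $\mathbb E\int_{s_0}^t(\mathfrak h+\sum_i|e^i|^2)\,ds<\infty$. We may therefore take expectations. Since $e^i$ is a function of $Z^1_s,\dots,Z^k_s$, we may also replace $\xi_s(X^i_s)$ by $\beta^i_s$.

For $t-s\ge1$, let $I=\{i:|\beta^i_s|\le N^{-2/5}\}$. For $i\in I$, the vector $\theta_i=\beta^i_s/(q_s\epsilon_s)$ has norm at most $8N^{-3/10}\le N^{-1/4}$. Take $G=\sum_{i\in I}\theta_i\cdot\gamma_{s,z_i}(y_i)$. The other factors of $\Pi$ have mass at most one, so (21) gives
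$$\frac1{q_s}\sum_{i\in I}\beta^i_s\cdot e^i\le\epsilon_s\mathfrak h+\sum_{i\in I}\big(\epsilon_s^{-1}e^{-c(t-s)}|\beta^i_s|^2+N^{-4}\big)w(Z^i_s).$$

For $i\notin I$, and for all $i$ when $t-s<1$, use $\beta\cdot e-|e|^2\le|\beta|^2$. Since $\beta^i_s\prec N^{-1/2}$, we have $\mathbb E[|\beta^i_s|^2;\,|\beta^i_s|>N^{-2/5}]\le CN^{-4}$. Also $kTN^{-4}\le N^{-2}$. Writing $\Delta$ for the right side of (20), we obtain
$$\nu^{k,N}_t(\Phi)\le\mathbb E\varphi_{s_0}(Z_{s_0})+\Delta. \tag{22}$$

**Step 3: the distant past.** We show that
$$\mathbb E\varphi_{s_0}(Z_{s_0})\le\tfrac14\log\nu_t^{\otimes k}(e^{4\Phi})+CN^{-2}. \tag{23}$$
If $s_0=0$, this follows from Jensen's inequality and $P^\kappa\le P$.

Otherwise $t-s_0=T$. Choose a fixed ball of $\nu_{s_0}$-mass at least $1/2$. Apply (7) on $[s_0,s_0+1]$ to shift a point $z$ to a point $z'$ of that ball. Then
$$|u_r|^2\le C\langle X_r\rangle^{2m+2}+w(z)\le\kappa(X_r)+CN^{1/30}+w(z).$$
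The variable $\mathcal E^{-2}$ is a stochastic exponential multiplied by $e^{3\int|u|^2}$. For $\phi\ge0$, Hölder's inequality therefore gives
$$P^\kappa_{s_0,t}\phi(z)\le\big(P_{s_0,t}\phi^{3/2}(z')\big)^{2/3}\big(\mathbb E[\mathcal E^{-2}e^{-3\int\kappa}]\big)^{1/3}\le\big(P_{s_0,t}\phi^{3/2}(z')\big)^{2/3}e^{CN^{1/30}+w(z)}.$$
Average over $z'$ against $\nu_{s_0}$. By duality, $f_z=dP^\kappa_{s_0,t}(z,\cdot)/d\nu_t$ exists and satisfies $\|f_z\|_{L^3(\nu_t)}\le e^{CN^{1/30}+w(z)}$.

By (9) and $P^\kappa\le P$, we also have $\nu_t((f_z-1)_+)\le e^{-cT}w(z)$. Hence
$$\nu_t(f_z^2)\le1+\nu_t\big((f_z-1)_+\big)^{1/2}\nu_t\big((f_z+1)^3\big)^{1/2}\le1+e^{w(z)-cN^{1/20}}.$$
By Cauchy–Schwarz and $2q_{s_0}\le4$,
$$\varphi_{s_0}(z_1,\dots,z_k)\le\tfrac14\log\nu_t^{\otimes k}(e^{4\Phi})+\sum_{i\le k}\log\big(1+e^{w(z_i)-cN^{1/20}}\big).$$
Since $Z^i_{s_0}\prec1$, each term of the sum has expectation $O(N^{-3})$. This proves (23).

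Combine (22) and (23), and take the supremum over $\Phi$ in the variational formula for relative entropy. This proves (20). ∎

## 6. The sharp rate

**Lemma 9.** *Let $n\ge2$, and let $\zeta$ be a centered real random variable. Suppose the law of $(\zeta,Y_1,\dots,Y_n)$ is invariant under permutations of the $Y_j$. Let $\mathcal I$ be the mutual information of $Y_1$ and $Y_2$. Then*
$$\mathbb E\big|\mathbb E[\zeta\mid Y_1]\big|^2\le40\,\|\zeta\|_{L^6}^2\big(n^{-1}+\sqrt{\mathcal I}\big).$$

*Proof.* Normalize $\|\zeta\|_{L^6}=1$. Put $\epsilon=n^{-1}+\sqrt{\mathcal I}$ and $g(Y_1)=\mathbb E[\zeta\mid Y_1]$. For bounded $\psi$, let $A_\psi=n^{-1}\sum_j\psi(Y_j)$. Apply the first inequality in (5) to the law of $(Y_1,Y_2)$ and the product of its marginals. This gives
$$\operatorname{Var}A_\psi\le2\epsilon\,\mathbb E\psi^2+4\epsilon^2\|\psi\|_\infty^2. \tag{24}$$

*Large values of $g$.* Let $u\ge3$, $\psi=1_{\{|g|>u\}}$ and $p=\mathbb E\psi$. By (24), $\|A_\psi\|_{L^2}\le p+2\epsilon$. Exchangeability gives
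$$up\le\mathbb E[|\zeta|A_\psi]\le\tfrac u2\,p+\|\zeta1_{\{|\zeta|>u/2\}}\|_{L^2}\|A_\psi\|_{L^2}\le\tfrac u2\,p+4u^{-2}(p+2\epsilon).$$
Thus $p\le32\epsilon u^{-3}$. Integrating this tail bound gives $\mathbb E[g^2;|g|>3]\le32\epsilon$.

*Small values of $g$.* Let $\psi=g1_{\{|g|\le3\}}$ and $b=\mathbb E\psi^2$. Then $b=\operatorname{Cov}(\zeta,A_\psi)$. By (24), $b^2\le2\epsilon b+36\epsilon^2$, so $b\le8\epsilon$. ∎

**Proof that (ii) implies (i).** Fix $N$ and $\nu_0$, and put $\mathsf M=\sup_t\max_kN^2H_k(t)/k^2$. By Proposition 7 and Jensen's inequality, $\mathbb E[w(Z^1_s)|\beta^1_s|^2]\le C/N$. So $\mathsf M$ is finite by Proposition 8. We claim that
$$\mathbb E\big[w(Z^1_s)|\beta^1_s|^2\big]\le C(1+\sqrt{\mathsf M})\,k/N^2. \tag{25}$$

For $k>N/2$, this follows from the bound $C/N$. For $k=1$, it follows from the second estimate of Proposition 7, evaluated at $x=X^1_s$.

Let $2\le k\le N/2$. From the particles $2,\dots,N$ at time $s$, form $n\ge\max(2,N/(2k))$ disjoint blocks $Y_j$ of size $k-1$, with $Y_1=(Z^2_s,\dots,Z^k_s)$. The variable $\zeta=w(Z^1_s)^{1/2}\xi_s(X^1_s)$ is invariant under permutations of the blocks, and $\zeta\prec N^{-1/2}$.

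Apply Lemma 9, conditionally on $Z^1_s$, to each component of $\zeta-\mathbb E[\zeta\mid Z^1_s]$. By the chain rule for entropy, the conditional mutual information of $Y_1$ and $Y_2$ has expectation at most $H_{2k-1}(s)$. Cauchy–Schwarz and the case $k=1$ give
$$\mathbb E\big[w(Z^1_s)|\beta^1_s|^2\big]\le\frac C{N^2}+\frac CN\Big(\frac kN+\sqrt{H_{2k-1}(s)}\Big).$$
This proves (25).

Inserting (25) in (20) gives $\mathsf M\le C(1+\sqrt{\mathsf M})$. Hence $\mathsf M$ is bounded independently of $N$ and of $\nu_0\in\mathcal M$. ∎

**Proof of (4).** The first bound is Pinsker's inequality. For the second we use Marton's sequential coupling. Let $\pi_i$ be the law of $Z^i_t$ given $Z^1_t,\dots,Z^{i-1}_t$, and couple each $\pi_i$ maximally with $\nu_t$. For $p=1,2$, inequality (5) and the chain rule give
$$\mathcal W_p^p\le2\sum_i\mathbb E\,|\pi_i-\nu_t|(|z|^p)\le C\sum_i\big(\mathbb EH(\pi_i|\nu_t)\big)^{1/2}\le C\sqrt{kH_k(t)}.\qquad∎$$

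## 7. The converse: (i) implies (iii)

For fixed $N$, Harris's theorem applies to the whole particle system. The Lyapunov function is $\mu^N(\mathcal V)$, and the shift (7) gives the overlap. Hence $\nu_t^{1,N}$ converges in total variation to a law $\pi_N$ that does not depend on $\nu_0$.

By (i), $\limsup_t\|\nu_t-\pi_N\|_{TV}\le C/N$ for every $N$. So all solutions converge to a common limit $\nu_*$. It is stationary by continuity of the flow.

Suppose $\lambda\in\Sigma$. By the Fredholm alternative, there is a nonzero $\mathbf e\in\mathcal B^*$ with $\mathbf e=\mathbf e\circ\hat{\mathcal A}(\lambda)$. Put $\phi=\mathbf e(\mathbf K-K\nu_*)$, and define $\chi$ as in (14). Then
$$\mathbf e(F)=\nu_*(F\cdot\nabla_v\chi)\quad\text{for all }F\in\mathcal B.$$
In particular $\nu_*(|\nabla_v\chi|^2)>0$.

Start the particles from $\nu_*^{\otimes N}$, and put $A_t=\sqrt N\,\mu^N_t(\chi)$. Since $\nu_*(\chi)=0$, property (i) with $k=2$ and (5) give $\sup_{t,N}\mathbb E|A_t|^2<\infty$.

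On the other hand, $\mu^N_t(\phi)=\mathbf e(\xi_t)=\nu_*(\xi_t\cdot\nabla_v\chi)$. So (14) gives
$$dA_t=\lambda A_t\,dt+\sqrt N\,\eta_t(\xi_t\cdot\nabla_v\chi)\,dt+\sqrt{2/N}\sum_i\nabla_v\chi(Z^i_t)\cdot dB^i_t.$$
On a fixed interval $[0,T]$, the middle term is $O(N^{-1/2})$ in $L^2$, by Lemmas 5 and 6. Solve the linear equation and use Itô's isometry. Since $\operatorname{Re}\lambda\ge0$,
$$\liminf_{N\to\infty}\mathbb E|A_T|^2\ge2T\,\nu_*(|\nabla_v\chi|^2).$$
For large $T$ this is a contradiction. Theorem 1 is proved. ∎

## 8. Proof of Theorem 2, and examples

**(a)** For small $L$, (A3) holds with constants depending only on $U$. After a time $t_0$ depending on the moment class, the finitely many moments used in (13) with $w=\mathcal V$ are bounded in terms of $U$ alone. So $D_t=\|\nu'_t-\nu_t\|_{\mathcal V}$ satisfies
$$D_t\le Ce^{-c(t-t_0)}D_{t_0}+L\int_{t_0}^ta(t-s)D_s\,ds,$$
where $a$ depends only on $U$. If $L\int_0^\infty a<1$, then $D_t$ decays exponentially. Taking $\nu'_t=\nu_{t+h}$ shows that all solutions converge exponentially to a common stationary law. This is (ii).

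**(b)** We verify (iii).

*Attraction.* We use the classical free-energy argument, as in [18]. Write $f_t$ for the density of $\nu_t$, and put $S_t=\int f_t\log f_t$. By Girsanov's theorem, $P_{0,1}(z,\cdot)$ has entropy at most $w(z)$ relative to the force-free Gaussian kernel, whose density is bounded. By convexity, $S_1<\infty$.

The entropy inequality
$$S_t+\int_1^t\!\!\int\frac{|\nabla_vf_s|^2}{f_s}\le S_1+d(t-1)$$
is classical for smooth forces with bounded derivatives. It passes to the limit in the approximation of Lemma 4 by lower semicontinuity.

The energy $\nu_t(U+|v|^2/2)+\frac12\nu_t(W*\nu_t)$ has derivative $d-\nu_t(|v|^2)$. The moment bounds show that this energy is bounded and that $S_t$ is bounded below. Adding the two relations gives
$$\int_1^\infty\!\!\int\frac{|\nabla_vf_s+vf_s|^2}{f_s}<\infty.$$

Let $t_n\to\infty$. The path laws on $[t_n,t_n+1]$ are tight. Every subsequential limit solves the Vlasov–Fokker–Planck equation and satisfies $\nabla_vf+vf=0$. It therefore has the form $\varrho_t\otimes\mathcal N(0,I)$, and the equation becomes
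$$\partial_t\varrho+v\cdot\big(\nabla\varrho+\varrho\nabla(U+W*\varrho)\big)=0.$$
Both terms must vanish, so $\varrho\propto e^{-U-W*\varrho}$. In particular this equation always has a solution. By uniqueness, $\nu_t\to\nu_*=\varrho_*\otimes\mathcal N(0,I)$.

*Linear stability.* Suppose $F\ne0$ solves (3). With $\sigma$ as in (16), we have $F=-\nabla\psi$, where $\psi=W*\sigma$.

Integrate by parts in $v$ in (16), and recall that the adjoint of $P^*_\tau$ in $L^2(\nu_*)$ is its conjugate by $v\mapsto-v$. It follows that the image of $\sigma$ under $v\mapsto-v$ is $g\nu_*$, where
$$g=\int_0^\infty e^{-\lambda\tau}P^*_\tau(v\cdot\nabla\psi)\,d\tau.$$
The function $g$ is centered and nonzero.

Put $\varphi=g+\psi$, and let $\bar g_0$ denote the average of $g$ over $v$. Extending $\mathcal Q$ as a Hermitian form, we have
$$\nu_*(g\overline\varphi)=\|g-\bar g_0\|^2_{L^2(\nu_*)}+\mathcal Q(\bar g_0)>0. \tag{26}$$
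By (14), along the stationary process,
$$d\varphi(Z_t)=\lambda g\,dt+\sqrt2\,\nabla_vg\cdot dB_t.$$
Since $\mathbb E|\varphi(Z_t)|^2$ is constant,
$$(\operatorname{Re}\lambda)\,\nu_*(g\overline\varphi)+\nu_*(|\nabla_vg|^2)=0.$$
Thus $g$ depends only on $x$, and $\varphi(X_t)-\varphi(X_0)=\lambda\int_0^tg(X_s)\,ds$.

The stationary position process is invariant in law under time reversal. Reversal changes the sign of the left side and preserves the right side, so both vanish. By (9), $\varphi$ is constant. Since $g$ is centered, this contradicts (26). ∎

**Example 1: repulsion of any strength.** Suppose $\iint W(x-y)\,\sigma(dx)\sigma(dy)\ge0$ for all $\sigma$ of mass zero. Then $\mathcal Q>0$. Two solutions of the self-consistency equation satisfy
$$0\le\int\log(\varrho/\varrho')\,d(\varrho-\varrho')=-\iint W\,d(\varrho-\varrho')^{\otimes2}\le0,$$
so they coincide. Thus (i) holds for $W=\theta(|x|^2+b^2)^{-1/2}$, for all $\theta,b>0$ and every $U$ satisfying (A1) and (1).

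**Example 2: the exact threshold in a double well.** Let $d=1$, $U=b(x^2-1)^2$ and $W=\theta x^2/2$, with $b,\theta>0$. Let $s^2$ be the variance of $\varrho_0\propto e^{-U-\theta x^2/2}$. Then **(i) holds if and only if $\theta s^2<1$**.

To see this, note that solutions of the self-consistency equation correspond to fixed points of the map sending $y$ to the mean of the law proportional to $e^{\theta yx}\varrho_0$. This map is odd and sublinear, with slope $\theta s^2$ at zero. It is concave on $[0,\infty)$ by the GHS inequality [19], which applies to even potentials whose derivative is convex on $[0,\infty)$.

- If $\theta s^2<1$, the fixed point is unique and $\mathcal Q(g)\ge(1-\theta s^2)\|g\|^2$. Theorem 2(b) applies.
- If $\theta s^2>1$, there are several equilibria, so (iii) fails.
- If $\theta s^2=1$, then $F\equiv1$ solves (3) with $\lambda=0$, because $\nu_*(vP^*_\tau x)=-\frac d{d\tau}\nu_*(xP^*_\tau x)$. Again (iii) fails.
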